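\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,booktabs,array,longtable}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\K}{\Bbbk}
\newcommand{\bt}{\bar\tau}

\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Weakly nilpotent algebras]{Defining identities of weakly nilpotent algebras of all arities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nonassociative algebra is weakly nilpotent if the sum of all bracketings
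of every sufficiently long product is zero. In this paper, we determine
exactly which of these identities are needed to define weak nilpotence of a
given index, for products of any arity, commutative or not. We also find
the sharp nilpotence index of the left multiplications and decide when a
multilinear monomial must vanish. This answers several questions and
conjectures of Dotsenko. One of the conjectures, on the $7$-Engel identity,
turns out to be false.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Yagzhev reformulated the Jacobian problem as a question about identities in
nonassociative algebras; see \cite{BBRY} for an account. A homogeneous
polynomial map $H$ of degree $k$ is the diagonal of a totally commutative
$k$-ary product, and the formal inverse of $x-H(x)$ is a sum over trees
\cite{BCW}. The inverse is polynomial precisely when, for all large $d$, the
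sum $t^{(k)}_d$ of all multilinear products of $d$ elements vanishes. An
algebra with this property is called weakly nil.

Later, Dotsenko \cite{Dot} introduced the noncommutative analogue
$w^{(k)}_d$, the sum of all bracketings of the ordered word
$a_1\cdots a_d$, and the corresponding notion of weak nilpotence. The case
$d=2k-1$ had appeared in the work of Dotsenko, Markl, and Remm \cite{DMR}.
They showed that $w^{(k)}_{2k-1}=0$ forces every product of $k+1$ left
multiplications to vanish. Using Gr\"obner basis computations in low
degree, Dotsenko proposed a list of conjectures and questions about these
identities. The first of them concerns the smallest system of identities
that defines weak nilpotence of a given index.

A finite sufficient system is known for polynomial maps. It comes from the
recursion of Zhao \cite{Zhao} for the formal inverse, which underlies the
gap theorem in \cite{Wright}. The same recursion holds without
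commutativity, and we claim no novelty for this direction. The main point
is the converse: no identity of this system can be omitted. For binary
noncommutative products, \cite[Proposition~1]{Dot} establishes the first
nontrivial case by computer. The corresponding commutative case is
\cite[Conjecture~4(1)]{Dot}. We prove the converse in every degree by
showing that the large cells of the associahedron are linearly independent.

We index the identities by the number of products. For $d=s(k-1)+1$, put
\begin{equation}\label{eq:tau}
 \tau_s=w^{(k)}_d,\qquad \bt_s(x)=\tau_s(x,\ldots,x).
\end{equation}
An algebra is weakly nilpotent of level $r$ if $\tau_s=0$ for all $s\ge r$.
A totally commutative algebra is weakly nil of level $r$ if $\bt_s=0$ for
all $s\ge r$. Level $r$ is index $r(k-1)+1$ in \cite{Dot}. The ground field
$\K$ has characteristic zero, and we omit the superscript $(k)$ when $k=2$.
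Our results are collected in the following theorem.

\begin{mainresult}[Weak nilpotence in all arities]\label{thm:main}
Let $k\ge2$ and $r\ge2$, and let $\Sigma\subseteq\{r,r+1,\ldots\}$. The
identities $\tau_s=0$, $s\in\Sigma$, define weak nilpotence of level $r$ if
and only if
\[
 \{r,r+1,\ldots,2r-2\}\subseteq\Sigma.
\]
The same criterion holds for the identities $\bt_s=0$ and the weak nil
property. The remaining statements of Table~\ref{tab:main} also hold.
\end{mainresult}

\begin{longtable}{@{}>{\raggedright\arraybackslash}p{.19\textwidth}
 >{\raggedright\arraybackslash}p{.40\textwidth}
 >{\raggedright\arraybackslash}p{.20\textwidth}
 >{\raggedright\arraybackslash}p{.13\textwidth}@{}}
\caption{Results for $k\ge2$ and $r\ge2$.}\label{tab:main}\\
\toprule
Class & Statement & Problem in \cite{Dot} & Reference\\\midrule
\endfirsthead
\toprule
Class & Statement & Problem in \cite{Dot} & Reference\\\midrule
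\endhead
\bottomrule\endfoot
Either class, level $r$ &
The unique minimal defining set is $\{r,\ldots,2r-2\}$. &
Conjectures 1 and 4, Question 5 & Theorem~\ref{thm:minimal}\\[4pt]
Weakly nilpotent, level $r$ &
Any $k(r-1)+1$ left multiplications have product zero, and this is sharp. &
Conjecture 8, first part ($r=2$) & Theorem~\ref{thm:index}\\[4pt]
Weakly nil, level $r$ &
The Engel identity of index $k(r-1)+1$ holds, and this is sharp. &
 & Theorem~\ref{thm:index}\\[4pt]
Weakly nil, level $r$ &
No multilinear monomial has to vanish, unless $(k,r)=(2,2)$. &
Question 3 & Theorem~\ref{thm:monomial}\\[4pt]
$k=2$, $t_4=0$ &
The $7$-Engel identity can fail. &
Conjecture 5 & Theorem~\ref{thm:engel}\\
\end{longtable}

We do not decide whether a single identity $w_d=0$ always makes the left
multiplications nilpotent, or whether a single identity $t_d=0$ always
implies some Engel identity \cite[Questions~1 and~4]{Dot}.

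Section~\ref{sec:prelim} introduces trees, cells, and the alternating
functionals that we pair with them. In Section~\ref{sec:defining}, we show
that this pairing is unitriangular on large cells and deduce the criterion
of Theorem~\ref{thm:main}. Section~\ref{sec:operators} treats
multiplication operators and vanishing monomials. In
Section~\ref{sec:single}, we construct the counterexample to the $7$-Engel
conjecture.

\section{Definitions and tree preliminaries}\label{sec:prelim}

\subsection{Trees and identities}

\begin{definition}\label{def:tree}
A \textbf{$k$-ary algebra} is a vector space with a $k$-linear product
$\mu$. It is \textbf{totally commutative} if $\mu$ is symmetric. A
\textbf{tree} with $s$ vertices is a complete $k$-ary bracketing of a word
of length $n=s(k-1)+1$. We identify it with the set of its $s$ bracketed
intervals in $[1,n]$. The interval $[1,n]$ is the \textbf{root}, and the
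positions $1,\ldots,n$ are the \textbf{leaves}.
\end{definition}

Each tree defines an $n$-linear operation. The operation $\tau_s$ in
\eqref{eq:tau} is the sum of all trees with $s$ vertices, and $\tau_0$ is
the identity. Splitting a tree at its root gives
\begin{equation}\label{eq:root}
 \bt_s(x)=\sum_{i_1+\cdots+i_k=s-1}
 \mu\bigl(\bt_{i_1}(x),\ldots,\bt_{i_k}(x)\bigr)\qquad(s\ge1).
\end{equation}
Thus $X=\sum_s z^s\bt_s(x)$ is the unique power series in $z$ satisfying
\begin{equation}\label{eq:inverse}
 X=x+z\,\mu(X,\ldots,X).
\end{equation}
In a totally commutative algebra, summing $\tau_s$ over all orders of its
arguments gives $(k!)^s\,t^{(k)}_n$. Hence $\bt_s=0$ is equivalent to
$t^{(k)}_n=0$.

The following lemma is Zhao's recursion \cite{Zhao}, written for planar
trees.

\begin{lemma}\label{lem:gap}
Let $r\ge2$. The identities $\tau_r=\cdots=\tau_{2r-2}=0$ imply $\tau_s=0$
for every $s\ge r$. The same holds for $\bt_s$ in a totally commutative
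algebra.
\end{lemma}
\begin{proof}
Write $\circ_p$ for substitution in the $p$th argument. Cutting a tree at
each of its $s-1$ non-root vertices gives
\begin{equation}\label{eq:cut}
 (s-1)\tau_s=\sum_{\substack{i+j=s\\ i,j\ge1}}\ \sum_p\tau_i\circ_p\tau_j.
\end{equation}
If $s\ge2r-1$, then $r\le\max(i,j)<s$ in every term, and we conclude by
induction. When all arguments equal $x$, the inner sum is the derivative of
$\bt_i$ at $x$ in the direction $\bt_j(x)$. It is zero if $\bt_i$ or
$\bt_j$ vanishes identically, so the same induction applies.
\end{proof}

\subsection{Cells and cubes}

Cells describe the consequences of an identity $\tau_j=0$.

\begin{definition}\label{def:cell}
Choose a connected set of $j\ge1$ vertices in a tree, and delete their
intervals except for the one nearest the root. The remaining set $G$ of
intervals is a \textbf{cell} of \textbf{size} $j$. We write $[G]$ for the
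sum of all trees on the same leaves that contain $G$.
\end{definition}

The trees containing $G$ are obtained by bracketing the $j(k-1)+1$
arguments of the merged vertex in all possible ways. Thus $[G]$ arises from
$\tau_j$ by substituting monomials and then multiplying by monomials. The
only cell of size $s$ on $s(k-1)+1$ leaves has $[G]=\tau_s$.

\begin{lemma}\label{lem:realize}
Let $J$ be a set of positive integers. Let $\psi$ be a linear functional on
the span of the trees with $s$ vertices such that $\psi([G])=0$ whenever the
size of $G$ lies in $J$. There is a finite-dimensional $k$-ary algebra that
satisfies $\tau_j=0$ for all $j\in J$ and all $j>s$, and on which every
combination of trees $u$ with $\psi(u)\ne0$ is a nonzero operation.
\end{lemma}
\begin{proof}
Put $n=s(k-1)+1$. Divide the free $k$-ary algebra on $x_1,\ldots,x_n$ by
the identities $\tau_j=0$, $j\in J$, and by all monomials with more than $s$
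vertices. Every spanning element of the ideal of relations is a sum of
monomials with a common underlying word. Those with word $x_1\cdots x_n$
are the elements $[G](x_1,\ldots,x_n)$ with size in $J$. Since $\psi$
annihilates them, $u(x_1,\ldots,x_n)$ is nonzero in the quotient.
\end{proof}

All our functionals on trees are of the following form.

\begin{definition}\label{def:cube}
A \textbf{cube} is a family of trees on the same leaves, indexed by the
subsets $S$ of a finite set $E$, such that
\[
 T_S=T^0\cup\{I_e:e\notin S\}\cup\{I'_e:e\in S\}.
\]
Here the intervals $I_e,I'_e$ are pairwise distinct and do not belong to
$T^0$. The \textbf{alternating functional} of the cube takes the value
$(-1)^{|S|}$ on $T_S$ and vanishes on all other trees.
\end{definition}

\begin{lemma}\label{lem:cube}
Let $\psi$ be the alternating functional of a cube, and let $G$ be a cell
with $\psi([G])\ne0$. Then $G\subseteq T_S$ for some $S$, and $G$ contains
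$I_e$ or $I'_e$ for every $e\in E$.
\end{lemma}
\begin{proof}
We have $\psi([G])=\sum_{S:\,G\subseteq T_S}(-1)^{|S|}$. If $G$ contains
neither $I_e$ nor $I'_e$, then adding or removing $e$ is a sign-reversing
involution on the terms of this sum.
\end{proof}

\subsection{Elementary reductions}

Two constructions transfer examples to higher arity and to the commutative
setting.

\begin{lemma}\label{lem:arity}
For every binary algebra $A$ and every $k\ge3$, there is a $k$-ary algebra
$A'$ of dimension $\dim A+1$ such that, for each $s\ge1$, the identity
$\tau_s=0$ holds in $A'$ if and only if it holds in $A$.
\end{lemma}
\begin{proof}
Let $A'=A\oplus\K c$. Put $\mu(x,c,\ldots,c,y)=xy$ for $x,y\in A$, and let
all other products of elements of $A\cup\{c\}$ be zero. On arguments from
$A\cup\{c\}$, a tree with $s$ vertices can be nonzero only if these
arguments are elements $a_1,\ldots,a_{s+1}$ of $A$ separated by blocks of
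$k-2$ copies of $c$. In that case, the contributing trees correspond
bijectively to the binary bracketings of $a_1\cdots a_{s+1}$ and have the
same values.
\end{proof}

\begin{definition}\label{def:sym}
Let $F_n$ be the quotient of the free nonunital associative algebra on
$z_1,\ldots,z_n$ by the words of length greater than $n$. For a $k$-ary
algebra $A$, give $A\otimes F_n$ the tensor product multiplication $\mu$.
The \textbf{symmetrized algebra} $A^{(n)}$ is the same space with the
product
\[
 [y_1,\ldots,y_k]=\frac1{k!}\sum_{\sigma\in\mathfrak S_k}
 \mu(y_{\sigma(1)},\ldots,y_{\sigma(k)}).
\]
\end{definition}

\begin{lemma}\label{lem:sym}
If $\tau_s=0$ in $A$, then $\bt_s=0$ in $A^{(n)}$. The converse holds when
$n\ge s(k-1)+1$.
\end{lemma}
\begin{proof}
The index set in \eqref{eq:root} is symmetric. By induction, $\bt_s$ is
therefore the same for the two products on $A\otimes F_n$. Associativity of
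$F_n$ gives
\[
 \tau_s(a_1\otimes f_1,\ldots,a_d\otimes f_d)
 =\tau_s(a_1,\ldots,a_d)\otimes f_1\cdots f_d,\qquad d=s(k-1)+1,
\]
which proves the first assertion. For $x=\sum_{i=1}^d a_i\otimes z_i$, the
coefficient of $z_1\cdots z_d$ in $\bt_s(x)$ is $\tau_s(a_1,\ldots,a_d)$.
This proves the converse.
\end{proof}

\section{Defining identities}\label{sec:defining}

\subsection{Binary products: independence of large cells}

Throughout this subsection, $k=2$. Label the vertices of a convex polygon
$P$ clockwise by $0,1,\ldots,s+1$, and identify the interval $[a+1,b]$ with
the chord $ab$. Trees with $s$ vertices then become triangulations of $P$.
A cell $G$ of size $f\ge2$ becomes a dissection of $P$ into triangles and
one $(f+2)$-gon. We denote the vertex set of this $(f+2)$-gon by $V(G)$.

For a set $W$ of vertices of $P$, put
\[
 \kappa(W)=\Bigl(|W|,\ -\sum_{i\in W}i\Bigr),
\]
and order these pairs lexicographically.

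\begin{theorem}[Independence of large cells]\label{thm:independence}
Let $s\ge2$. The elements $[F]$, where $F$ runs over the cells of $P$ whose
size $f$ satisfies $2f\ge s+2$, are linearly independent.
\end{theorem}
\begin{proof}
For each such $F$, we construct a functional $\psi_F$ with the following
properties:
\begin{equation}\label{eq:triangular}
 \psi_F([F])=1,\qquad
 \psi_F([G])\ne0\ \Longrightarrow\ G=F\text{ or }\kappa(V(G))<\kappa(V(F)),
\end{equation}
where $G$ is any cell of size at least two. This suffices. Indeed, given a
nontrivial linear relation, we choose a cell $F$ in its support with
$\kappa(V(F))$ minimal and apply $\psi_F$ to obtain a contradiction.

\smallskip\noindent
\emph{Step 1: free vertices.}
Put $V=V(F)$, and let $E$ be the set of sides of the polygon $V$ that are
diagonals of $P$. Each $e\in E$ cuts off a \emph{pocket} of $P$, which is
triangulated by $F$. Write $e=a_eb_e$, where $b_e$ is the clockwise
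successor of $a_e$ in $V$. Let $m_e$ be the third vertex of the triangle of
the pocket that is adjacent to $e$. Let $g_e^-$ be the number of vertices of
$P$ strictly between $a_e$ and $m_e$, and let $g_e^+$ be the number strictly
between $m_e$ and $b_e$. Counting the vertices outside $V$ gives
\begin{equation}\label{eq:pockets}
 \sum_{e\in E}(g_e^-+g_e^++1)=s-f\le f-2.
\end{equation}
We say that $e$ \emph{blocks} the following vertices of $V$:
\begin{itemize}
\item the first $g_e^+$ vertices met counterclockwise, starting with $a_e$;
\item the first $g_e^-+1$ vertices met clockwise, starting with $b_e$.
\end{itemize}
A vertex of $V$ is \emph{free} if no side blocks it. By \eqref{eq:pockets},
at least four of the $f+2$ vertices of $V$ are free. Discard the free vertex
with the largest label. Since $|V|\ge4$, two of the remaining free vertices
are nonadjacent in $V$. We call them $u$ and $v$.

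\smallskip\noindent
\emph{Step 2: the cube.}
We triangulate $V$ as a strip from $u$ to $v$. Start with the diagonal
joining the two neighbors of $u$. Advance one endpoint at a time towards
$v$, until the diagonal joins the two neighbors of $v$. The triangles at $u$
and $v$ have two sides on the boundary of $V$, and every other triangle has
one. A free vertex is never of the form $b_e$. Hence one of the two boundary
sides at $u$ lies outside $E$, and likewise at $v$. It follows that every
triangle of the strip has at most one side in $E$.

For $e\in E$, let $a_eb_ec_e$ be the triangle of the strip with side $e$.
The quadrilaterals $Q_e=a_em_eb_ec_e$ have disjoint interiors. The strip and
the triangulated pockets form a triangulation $T_\varnothing$ of $P$. For
$S\subseteq E$, let $T_S$ be obtained by replacing $e$ with the other
diagonal $m_ec_e$ of $Q_e$, for every $e\in S$. These triangulations form a
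cube, and we take $\psi_F$ to be its alternating functional. Only
$T_\varnothing$ contains $F$, so $\psi_F([F])=1$.

\smallskip\noindent
\emph{Step 3: the cells detected by the cube.}
Suppose that $\psi_F([G])\ne0$. By Lemma~\ref{lem:cube}, there is a set $S$
such that $G\subseteq T_S$ and $G$ contains the chosen diagonal of every
$Q_e$. These diagonals cut $P$ into pieces, and the polygon $V(G)$ lies in
one of them. Let $\Pi$ be the vertex set of this piece, so that
$V(G)\subseteq\Pi$.

If the piece is the pocket of some $e\notin S$, then $|\Pi|\le f<|V|$ by
\eqref{eq:pockets}, and \eqref{eq:triangular} holds. Suppose that it is not
a pocket. If $S=\varnothing$, then $\Pi=V$. In this case, either
$|V(G)|<|V|$, or $V(G)=V$ and hence $G=F$.

It remains to prove that $\kappa(\Pi)<\kappa(V)$ when $S\ne\varnothing$. The
piece is then bounded by at least one diagonal $m_ec_e$ with $e\in S$. The
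set $\Pi$ is obtained from $V$ by making one replacement for each such
bounding diagonal:
\begin{enumerate}
\item If the piece lies on the side of $b_e$, we remove the vertices of $V$
strictly on the other side. We add $m_e$ and the $g_e^+$ vertices between
$m_e$ and $b_e$.
\item If the piece lies on the side of $a_e$, we remove the vertices of $V$
strictly on the other side. We add $m_e$ and the $g_e^-$ vertices between
$a_e$ and $m_e$.
\end{enumerate}
Distinct bounding diagonals remove disjoint sets and add disjoint sets.
Since $\kappa$ is additive, it is enough to show that each replacement
decreases $\kappa$.

Write $\{t,t'\}=\{u,v\}$ so that $e$ lies on the clockwise arc from $t$ to
$t'$. By the construction of the strip, $c_e$ lies in the open clockwise arc
from $t'$ to $t$. In case~(2), we therefore remove all vertices of $V$ from
$b_e$ to $t'$. Since $e$ does not block $t'$, there are at least $g_e^-+2$
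of them. We add only $g_e^-+1$ vertices, so the cardinality decreases.

In case~(1), we remove all vertices of $V$ from $t$ to $a_e$. Since $e$ does
not block $t$, there are at least $g_e^++1$ of them, and we add $g_e^++1$
vertices. Thus the cardinality decreases, unless the removed vertices are
exactly those from $t$ to $a_e$ and their number is $g_e^++1$. In that
situation, $e$ blocks every vertex of $V$ after $t$ up to and including
$b_e$. Hence the clockwise arc from $t$ to the next free vertex contains
$b_e$. The labels increase along this arc, because $t$ is not the free
vertex with the largest label. Every added label is therefore greater than
every removed label, and $\kappa$ decreases again. This proves
\eqref{eq:triangular}.
\end{proof}

\begin{remark}
The inequality $2f\ge s+2$ cannot be relaxed. If $s=2f-1\ge3$, every term
on the right of \eqref{eq:cut} is a sum of cells whose size is at least $f$
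and less than $s$. This gives a linear relation with $\tau_s$.
\end{remark}

\subsection{The criterion in all arities}

\begin{theorem}\label{thm:minimal}
Let $k\ge2$, $r\ge2$, and $r\le s\le2r-2$. There is a finite-dimensional
$k$-ary algebra in which
\[
 \tau_s\ne0,\qquad \tau_j=0\quad\text{for all }j\ge r\text{ with }j\ne s.
\]
There is also a finite-dimensional totally commutative $k$-ary algebra with
the same properties for $\bt_s$ and $\bt_j$. Consequently, in either class,
a set $\Sigma\subseteq\{r,r+1,\ldots\}$ defines the property of level $r$ if
and only if it contains $\{r,\ldots,2r-2\}$.
\end{theorem}
\begin{proof}
First let $k=2$. A cell of size $f\ge r$ satisfies $2f\ge s+2$. By
Theorem~\ref{thm:independence}, $\tau_s$ is not in the span of the cells of
sizes $r,\ldots,s-1$. Choose a functional that vanishes on this span and not
on $\tau_s$. Lemma~\ref{lem:realize} gives the required binary algebra.
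Lemma~\ref{lem:arity} gives an example of every arity, and
Lemma~\ref{lem:sym} gives a totally commutative one.

These examples show that $\Sigma$ must contain each $s$ between $r$ and
$2r-2$. Sufficiency is Lemma~\ref{lem:gap}.
\end{proof}

For binary products, the minimal system of index $n\ge3$ is
$w_n,\ldots,w_{2n-3}$, or $t_n,\ldots,t_{2n-3}$ in the commutative case.
This contains Conjecture~1 and all three parts of Conjecture~4 of
\cite{Dot}. For ternary products and $n\ge3$, the minimal system of index
$2n-1$ is $w^{(3)}_{2n-1},w^{(3)}_{2n+1},\ldots,w^{(3)}_{4n-7}$. This
answers Question~5 of that paper.

By \eqref{eq:inverse}, the theorem also shows that the gap condition for
polynomial maps cannot be shortened, even in degree two.

\begin{corollary}
Let $k\ge2$, $M\ge1$, and $M<s\le2M$. There is a homogeneous polynomial map
$H$ of degree $k$ on a finite-dimensional space with the following property.
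Write the inverse of $x-H(x)$ as $x+\sum_{j\ge1}N_j(x)$, with $N_j$
homogeneous of degree $j(k-1)+1$. Then $N_s$ is the only nonzero term with
index greater than $M$.
\end{corollary}
\begin{proof}
Take $H(x)=\mu(x,\ldots,x)$ in the commutative algebra of
Theorem~\ref{thm:minimal} with $r=M+1$. Then $N_j=\bt_j$.
\end{proof}

\section{Multiplication operators and vanishing monomials}
\label{sec:operators}

\subsection{The sharp nilpotence index}

\begin{definition}
A \textbf{left multiplication} is an operator
$y\mapsto\mu(a_1,\ldots,a_{k-1},y)$. In a totally commutative algebra, put
$L_xy=\mu(x,\ldots,x,y)$. The \textbf{$N$-Engel identity} is $L_x^N=0$.
\end{definition}

A product of $N$ left multiplications is the \emph{right comb} with $N$
vertices, that is, the tree all of whose intervals contain the last leaf.

\begin{theorem}\label{thm:index}
Let $k,r\ge2$, and put $N=k(r-1)+1$. In a weakly nilpotent algebra of level
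$r$, every product of $N$ left multiplications is zero. A weakly nil algebra
of level $r$ satisfies the $N$-Engel identity. Neither assertion holds in
general with $N-1$ in place of $N$.
\end{theorem}
\begin{proof}
Consider trees with $N$ vertices and $n$ leaves, and fix a leaf $p$. Let
$C_p$ be the sum of the trees all of whose intervals contain $p$. Any other
tree has an interval of length $k$ that avoids $p$. By
inclusion--exclusion,
\begin{equation}\label{eq:incl}
 C_p=\sum_{D}(-1)^{|D|}\bigl[D\cup\{[1,n]\}\bigr],
\end{equation}
where $D$ runs over the sets of disjoint intervals of length $k$ that avoid
$p$. The cell indexed by $D$ has size $j=N-|D|$. Its merged vertex has
$j(k-1)+1$ arguments, among which are the members of $D$ and the leaf $p$.
Hence $N-j\le j(k-1)$, which gives $j\ge r$. Taking $p=n$ proves the first
assertion.

In the commutative case, evaluate \eqref{eq:incl} with $y$ at the leaf $p$
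and $x$ at all other leaves, and sum over $p$. The left side becomes
$k^NL_x^Ny$. For each $j$, the terms on the right give the sum of $\tau_j$
over all arrangements of one $y$, of $N-j$ copies of $\mu(x,\ldots,x)$, and
of copies of $x$. This is a linearization of $\bt_j$, so it is zero.

For sharpness, we construct a cube of trees with $k(r-1)$ vertices and
$n=k(k-1)(r-1)+1$ leaves. For $0\le h\le r-2$, put $o_h=hk(k-1)$, and define
\begin{align*}
 I_{h,b}&=[o_h+b(k-1)+1,\ n] &&(0\le b\le k-1),\\
 I'_{h,b}&=[o_h+(b-1)k+1,\ o_h+bk] &&(1\le b\le k-1).
\end{align*}
The intervals $I_{h,b}$ form the right comb. Its spine divides the first
$n-1$ leaves into consecutive groups of $k-1$. The intervals $I'_{h,b}$ are
pairwise disjoint and have length $k$. Moreover, for $1\le b\le k-1$,
\[
 (b-1)(k-1)\le(b-1)k<b(k-1)<bk\le(b+1)(k-1).
\]
Thus $I'_{h,b}$ crosses only the group boundary at which $I_{h,b}$ starts.

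Let $E=\{(h,b):b\ge1\}$. For $S\subseteq E$, replace $I_{h,b}$ with
$I'_{h,b}$ whenever $(h,b)\in S$. The result is a tree $T_S$. Indeed,
merging $q$ consecutive groups creates $q-1$ new intervals of length $k$,
which leaves $q(k-1)-(q-1)(k-1)=k-1$ arguments before the spine continues.
We obtain a cube with $T^0=\{I_{h,0}:0\le h\le r-2\}$. Let $\psi$ be its
alternating functional.

Suppose that a cell $G$ of size $j$ has $\psi([G])\ne0$. By
Lemma~\ref{lem:cube}, $G$ is obtained from some $T_S$ by deleting only
non-root members of $T^0$. There are $r-2$ such members, so $j\le r-1$.
Hence $\psi$ vanishes on all cells of size at least $r$, and it takes the
value $1$ on the right comb. Lemma~\ref{lem:realize} gives a weakly
nilpotent algebra $A$ of level $r$ in which this comb is nonzero on some
$a_1,\ldots,a_n$.

Finally, $A^{(n)}$ is weakly nil of level $r$ by Lemma~\ref{lem:sym}. Put
$x=\sum_{i<n}a_i\otimes z_i$ and $y=a_n\otimes z_n$. The coefficient of
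$z_1\cdots z_n$ in $L_x^{N-1}y$ is $k^{1-N}$ times the value of the right
comb on $a_1,\ldots,a_n$. It is therefore nonzero.
\end{proof}

For $r=2$, weak nilpotence is the single identity $w^{(k)}_{2k-1}=0$, by
Lemma~\ref{lem:gap}. The upper bound $k+1$ is then
\cite[Theorem~10]{DMR}, and its sharpness is the first part of
\cite[Conjecture~8]{Dot}. Reflecting the trees gives the same statements for
right multiplications.

\subsection{Algebras in which no monomial vanishes}

For $k=2$, the identity $t_3=0$ forces a multilinear monomial of degree nine
to vanish; see \cite[Section~2.2]{Dot}. We show that this case is
exceptional. Our examples are Grassmann envelopes of small superalgebras, a
method for building counterexamples used by Shestakov \cite{Shestakov}. For
$k\ge3$, they are analogues of the quasi-translations with linearly
independent components found by de Bondt \cite{deBondt}.

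Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be the unital exterior algebra on
countably many generators. Let $A$ be the space of vectors with finitely
many coordinates $x_\alpha$, each ranging over $\Lambda_0$ or over
$\Lambda_1$. A parity-preserving polynomial map $H=(H_\alpha)$, homogeneous
of degree $k$, defines a totally commutative product on $A$ by
polarization.

\begin{lemma}\label{lem:grassmann}
Suppose that each $H_\alpha$ contains a product of $k$ distinct coordinates
that occurs in no other component of $H$. Then no multilinear monomial
vanishes identically on $A$.
\end{lemma}
\begin{proof}
Let $\mathbf b_\alpha$ denote the coordinate vectors. We show by induction
that every multilinear monomial takes a value $c\,\eta\,\mathbf b_\alpha$,
for any prescribed $\alpha$. Here $c\in\K^\times$, and $\eta$ is a product
of distinct generators chosen from any prescribed infinite set. For a single
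variable, take $\eta$ to be $1$ or a generator, according to the parity of
$\alpha$.

For the inductive step, let $x_{\beta_1}\cdots x_{\beta_k}$ be the product
attached to $\alpha$. Give the $k$ factors of the monomial values
$c_i\eta_i\mathbf b_{\beta_i}$, using disjoint sets of generators. By the
hypothesis, their product is a nonzero multiple of
$\eta_1\cdots\eta_k\mathbf b_\alpha$.
\end{proof}

\begin{theorem}\label{thm:monomial}
Let $k,r\ge2$ and $(k,r)\ne(2,2)$. There is a weakly nil $k$-ary algebra of
level $r$ on which no multilinear monomial vanishes identically.
\end{theorem}
\begin{proof}
For $k=2$, it suffices to treat $r=3$. Take even coordinates $e=(e_1,e_2)$
and odd coordinates $v=(v_1,v_2)$ and $\theta$. Put
$e^\perp=(e_2,-e_1)$ and $\beta=e_1v_1+e_2v_2$, and define
\[
 H_e=\theta v,\qquad H_v=\theta e^\perp,\qquad H_\theta=\beta.
\]
Lemma~\ref{lem:grassmann} applies. Put $\Theta=\theta+z\beta$, so that
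$\Theta^2=0$. We claim that the solution of \eqref{eq:inverse} is
\[
 X_e=e+z\Theta v,\qquad X_v=v+z\Theta e^\perp,\qquad X_\theta=\Theta.
\]
The equations for $X_e$ and $X_v$ follow from $\Theta^2=0$. The equation for
$X_\theta$ follows from
\[
 \beta(X)=\beta+z\Theta\,(e_1e_2-e_2e_1+v_1^2+v_2^2)=\beta.
\]
Since $X$ has degree two in $z$, we have $\bt_s=0$ for all $s\ge3$.

For $k\ge3$, it suffices to treat $r=2$. Put $m=k-1$, and choose nonzero
scalars $\rho_1,\ldots,\rho_m$ with sum zero. Take even coordinates $e_i$
and odd coordinates $v_i$, for $1\le i\le m$, and define
\[
 \lambda=\sum_{i=1}^m v_i\prod_{j\ne i}e_j,\qquad
 H_{e_i}=\lambda v_i,\qquad H_{v_i}=\rho_i\lambda e_i.
\]
The element $\lambda$ is odd, so $\lambda^2=0$. Therefore
\[
 \lambda(x+zH(x))-\lambda(x)
 =z\lambda\Bigl(\sum_i\rho_i\Bigr)\prod_je_j
 -z\lambda\sum_{i\ne l}v_iv_l\prod_{j\ne i,l}e_j=0.
\]
It follows that $H(x+zH(x))=H(x)$. Thus $X=x+zH(x)$ solves
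\eqref{eq:inverse}, and $\bt_s=0$ for all $s\ge2$. For $l\ne i$, the product
$v_lv_i\prod_{j\ne l}e_j$ occurs only in $H_{e_i}$. The product
$v_i\prod_je_j$ occurs only in $H_{v_i}$. Lemma~\ref{lem:grassmann} applies
again.
\end{proof}

In particular, for every $d\ge4$, the identity $t_d=0$ does not force any
multilinear monomial to vanish. This answers \cite[Question~3]{Dot} in the
negative.

\section{A single identity and the Engel property}\label{sec:single}

In this section, all algebras are binary and commutative. By
Lemma~\ref{lem:gap} and Theorem~\ref{thm:index}, the identities $t_4=t_5=0$
imply the $5$-Engel identity. Conjecture~5 of \cite{Dot} predicts that
$t_4=0$ alone implies the $7$-Engel identity.

\begin{theorem}\label{thm:engel}
There is a finite-dimensional commutative algebra that satisfies $t_4=0$ and
contains an element $x$ with $L_x^7\ne0$.
\end{theorem}

We construct this algebra as a split null extension. Write
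$\{p,q\}=pq+qp$, and let $\operatorname{Sym}(p,q,q')$ be the sum of the six
ordered products of $p,q,q'$. Listing the fifteen terms of $t_4$ gives
$t_4(u,v,w,y)=R(u,v,w)y$, where
\begin{equation}\label{eq:R}
\begin{split}
 R(u,v,w)={}&\operatorname{Sym}(L_u,L_v,L_w)
 +\{L_u,L_{vw}\}+\{L_v,L_{uw}\}+\{L_w,L_{uv}\}\\
 &+L_{u(vw)+v(uw)+w(uv)}.
\end{split}
\end{equation}

\subsection{The base algebra}

Let $B$ be the commutative algebra with basis $e_1,\ldots,e_6$, where $e_i$
has weight $i$, and with products
\[
 e_1e_i=e_{i+1}\ \ (i\le5),\qquad e_2^2=-4e_4,\qquad e_2e_3=e_5,\qquad
 e_2e_4=-e_6,\qquad e_3^2=-2e_6.
\]
All products of weight greater than six are zero. Only four values of $t_4$
on basis elements have weight at most six. By \eqref{eq:R}, they are
\begin{align*}
 t_4(e_1,e_1,e_1,e_1)&=3(2+1-4+1)e_4=0,\\
 t_4(e_1,e_1,e_1,e_2)&=3(2-4+1+1)e_5=0,\\
 t_4(e_1,e_1,e_1,e_3)&=3(2+1-1-2)e_6=0,\\
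 t_4(e_1,e_1,e_2,e_2)&=2(-4+1-1+1-2+4+1)e_6=0.
\end{align*}
Hence $B$ satisfies $t_4=0$.

\subsection{The module relations}

Give the generators of the free associative algebra $\K\langle a,b\rangle$
weights one and two. Put $\ell_1=a$ and $\ell_2=b$, and define
\begin{align*}
 \ell_3&=-2a^3-ab-ba,\\
 \ell_4&=-4a^4-aba+b^2,\\
 \ell_5&=12a^5+2a^2ba+2aba^2-ab^2-b^2a,\\
 \ell_6&=-4a^4b-4ba^4-abab-baba+\tfrac32b^3.
\end{align*}
Let $R_{ijl}\in\K\langle a,b\rangle$ be the expression \eqref{eq:R} for
$(e_i,e_j,e_l)$, with each $L_{e_p}$ replaced by $\ell_p$. It is homogeneous
of weight $i+j+l$ and invariant under reversal of words.

Expanding the relations of weight at most six, we find
$R_{111}=R_{112}=R_{222}=0$ and $R_{113}=R_{122}=2Q$, where
\begin{align*}
 Q&=4a^5-2\{a^3,b\}-\{a,b^2\}-bab,\\
 R_{114}&=24a^6-8\{a^4,b\}+2(a^3ba+aba^3)+6a^2ba^2-2(abab+baba)
          -2ab^2a+\tfrac72b^3,\\
 R_{123}&=32a^6+4\{a^4,b\}+4(a^3ba+aba^3)+4a^2ba^2-2\{a^2,b^2\}-2ab^2a-b^3.
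\end{align*}
The four relations of weight seven are
\begin{align*}
 R_{115}&=2(a^2\ell_5+a\ell_5a+\ell_5a^2)+2\{a,\ell_6\}+\{b,\ell_5\},\\
 R_{124}&=\operatorname{Sym}(a,b,\ell_4)-\{a,\ell_6\}+\{b,\ell_5\}
          +\{\ell_3,\ell_4\},\\
 R_{133}&=2(a\ell_3^2+\ell_3a\ell_3+\ell_3^2a)+2\{\ell_3,\ell_4\}
          -2\{a,\ell_6\},\\
 R_{223}&=2(b^2\ell_3+b\ell_3b+\ell_3b^2)+2\{b,\ell_5\}-4\{\ell_3,\ell_4\}.
\end{align*}

\begin{lemma}\label{lem:certificate}
The word $a^7$ does not belong to the two-sided ideal generated by the
elements $R_{ijl}$.
\end{lemma}
\begin{proof}
There are twelve words of weight seven up to reversal. Define a
reversal-invariant functional $\varphi$ on their span by
\[
\begin{array}{c|rrrrrrr}
 u&a^7&a^3ba^2&a^3b^2&a^2b^2a&a^2bab&aba^2b&ba^3b\\\hline
 \varphi(u)&1&-2&4&2&2&-2&-4
\end{array}
\]
and let it vanish on $a^5b$, $a^4ba$, $ababa$, $ab^3$, and $bab^2$. Up to
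reversal, the part of the ideal of weight seven is spanned by $a^2Q$, $aQa$,
$bQ$, $aR_{114}$, $aR_{123}$, and the four relations of weight seven. On the
first five elements, we have
\begin{gather*}
 \varphi(a^2Q)=4+4-6-2=0,\qquad
 \varphi(aQa)=4-4=0,\qquad
 \varphi(bQ)=-2(-4+4)=0,\\
 \varphi(aR_{114})=24-4-12-4-4=0,\qquad
 \varphi(aR_{123})=32-8-8-12-4=0.
\end{gather*}
For the other four, we first compute
\[
\begin{array}{c|rrrrrr}
 u&a^2\ell_5&a\ell_5a&b\ell_5&a\ell_6&\ell_3\ell_4&ab\ell_4\\\hline
 \varphi(u)&2&0&0&-2&-2&0
\end{array}
\]
and
\[
\begin{array}{c|rrrrrr}
 u&ba\ell_4&a\ell_4b&a\ell_3^2&\ell_3a\ell_3&b^2\ell_3&b\ell_3b\\\hline
 \varphi(u)&2&-2&2&-4&-8&8
\end{array}
\]
Using reversal invariance, we obtain
\begin{align*}
 \varphi(R_{115})&=8-8+0=0,&
 \varphi(R_{124})&=0+4+0-4=0,\\
 \varphi(R_{133})&=0-8+8=0,&
 \varphi(R_{223})&=-16+0+16=0.
\end{align*}
Thus $\varphi$ annihilates the ideal in weight seven, while
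$\varphi(a^7)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:engel}]
Let $M$ be the quotient of $\K\langle a,b\rangle$ by the ideal generated by
all $R_{ijl}$ and all words of weight greater than seven. It is
finite-dimensional, and $a^7\ne0$ in $M$ by Lemma~\ref{lem:certificate}.
Extend the product of $B$ to $B\oplus M$ by
\[
 e_i\cdot m=m\cdot e_i=\ell_im,\qquad m\cdot m'=0\qquad(m,m'\in M).
\]
The operation $t_4$ vanishes on $B$, and it vanishes when at least two of
its arguments lie in $M$. With exactly one argument in $M$, we have
$t_4(e_i,e_j,e_l,m)=R_{ijl}\,m=0$. Hence $B\oplus M$ satisfies $t_4=0$.
Finally, $L_{e_1}^7$ sends the element $1\in M$ to $a^7\ne0$.
\end{proof}

\end{document}
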